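\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Ms}{\mathcal M^\sharp}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title{\bf The Optimal Class of Weights for Lifted Sobolev Sharp
Maximal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in(1,\infty)$ and $\gamma\in\R\setminus\{0\}$. We determine all
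weights $v$ on $\R^n$ for which the lifted Sobolev sharp maximal operators
satisfy
\[
\sup_{\theta,\lambda>0}\lambda^p
\iint_{\{\Ms_\theta(f)(x,t)>\lambda t^\gamma\}}t^{\gamma p-1}\,dt\,v(x)\,dx
\le C\|\nabla f\|_{L^p_v}^p .
\]
They form a class $G_p$, independent of $\gamma$, which is described by a
Wolff-type condition and a capacity condition. The constant is at most a
multiple of $[v]_{G_p}^{p/(p-1)}$, where $[v]_{G_p}\lesssim[v]_{A_p}$, and this
power is sharp for $\gamma\in[-1,0)$. Geng, Yang, Yuan and Zhao had obtained
the estimate for $v\in A_p$. When $n\ge2$, the class $G_p$ is strictly larger:
it contains $|x|^a$ exactly for $-n<a<(n+1)p-n$, and it contains weights that
support no $p$-Poincar\'e inequality. For $p=1$ and $n\ge2$ we give a
sufficient condition that is strictly weaker than $A_1$.
\end{abstract}

\section{Introduction}

All functions in this article are real-valued. A \emph{weight} is a locally
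integrable function $v$ on $\R^n$ that is positive almost everywhere. For
$p\in[1,\infty)$ we put
\[
E(f):=\int_{\R^n}|\nabla f|^pv\,dx,\qquad
\dot W^{1,p}_v:=\{f\in W^{1,1}_{\rm loc}:\ E(f)<\infty\}.
\]

Brezis, Van Schaftingen and Yung \cite{bvy}, and later these authors with
Seeger \cite{bsvy}, expressed the Sobolev seminorm as a weak-type norm of
difference quotients. Frank \cite{frank} found a similar formula for mean
oscillations. Dai et al.\ \cite{dai} derived both kinds of formula from one
estimate for the \emph{lifted Sobolev sharp maximal function}
\[
\Ms_\theta(f)(x,t):=\sup_{B\ni x,\ \operatorname{rad}(B)\in[\theta t,2\theta t)}
\frac1{\operatorname{rad}(B)}\fint_B|f-f_B|\,dy ,
\]
where the supremum is over balls and the averages are Lebesgue averages. We
denote by $\N_{p,\gamma}(v)\in[0,\infty]$ the least constant such that, for
all $f\in\dot W^{1,p}_v$,
\begin{equation}\label{main}
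\sup_{\theta,\lambda>0}\lambda^p
\iint_{\{\Ms_\theta(f)(x,t)>\lambda t^\gamma\}}t^{\gamma p-1}\,dt\,v(x)\,dx
\le\N_{p,\gamma}(v)\,E(f).
\end{equation}
The substitution $t\mapsto t/\theta$ shows that $\theta=1$ may be assumed.

Building on \cite{li,zhao}, Geng, Yang, Yuan and Zhao
\cite[Theorem~1.1]{gyyz} proved the following bounds with sharp powers, where
$p':=p/(p-1)$:
\begin{equation}\label{known}
\N_{p,\gamma}(v)\lesssim
\begin{cases}
[v]_{A_p}^{p'}&\text{if }p\in(1,\infty)\text{ and }\gamma\in[-1,0),\\
[v]_{A_p}&\text{if }p\in[1,\infty)\text{ and }\gamma\in\R\setminus[-1,0].
\end{cases}
\end{equation}
Their theorem also covers the lifted Hardy--Littlewood maximal operator, for
which the hypothesis $v\in A_p$ is necessary. For \eqref{main} with $n\ge2$
and $p>1$ it is not necessary, as they show with the weight $|x|^{n(p-1)}$
\cite[Proposition~5.2]{gyyz}. P\'erez et al.\ \cite{pssy} treat difference
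quotients under two-weight Muckenhoupt conditions. The related
characterizations of Sobolev spaces on metric measure spaces in
\cite{bpy,dai,hk,hyyz} assume a Poincar\'e inequality on balls.

This leaves the \emph{question} of which weights satisfy \eqref{main}. We
answer it for every $p\in(1,\infty)$, using the following notions. Here
$\D(Q)$ consists of the cube $Q$ and all its dyadic descendants.

\begin{definition}
Let $p\in(1,\infty)$ and let $v$ be a weight.
\begin{enumerate}
\item[(i)] We write $[v]_{G_p}$ for the least constant such that
\[
\int_{\R^n}[\Ms_1(f)(x,t)]^pv(x)\,dx\le[v]_{G_p}E(f)
\]
for each fixed $t>0$ and each $f\in\dot W^{1,p}_v$, and $v\in G_p$ if it is
finite.
\item[(ii)] Put $W(Q):=\ell(Q)^{(n+1)p'}v(Q)^{1-p'}$. We say that $v$
satisfies (W) if there is a constant $C$ such that, for every cube $Q$,
\[
\sum_{P\in\D(Q)}W(P)\le C\,W(Q).\tag{W}
\]
\item[(iii)] For measurable sets $A$ and $B$, let $\capa(A,B)$ be the infimum
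of $E(f)$ over all $f\in\dot W^{1,p}_v$ with $f=0$ a.e.\ on $A$ and $f=1$
a.e.\ on $B$. We say that $v$ satisfies (C) if there is a constant $C$ such
that, for all $A$, $B$, $t>0$ and every family $\mathcal Q$ of disjoint cubes
of edge length $t$,
\[
\sum_{Q\in\mathcal Q}\min\{v(A\cap Q),v(B\cap Q)\}\le C\,t^p\capa(A,B).\tag{C}
\]
\end{enumerate}
\end{definition}

The main result is the following.

\begin{theorem}\label{A}
Let $p\in(1,\infty)$ and let $v$ be any weight. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\N_{p,\gamma}(v)<\infty$ for some $\gamma\in\R\setminus\{0\}$.
\item[\rm(ii)] $\N_{p,\gamma}(v)<\infty$ for every $\gamma\in\R\setminus\{0\}$.
\item[\rm(iii)] $v\in G_p$.
\item[\rm(iv)] $v$ satisfies {\rm(W)} and {\rm(C)}.
\end{enumerate}
Moreover, for every $\gamma\in\R\setminus\{0\}$,
\begin{equation}\label{quant}
\N_{p,\gamma}(v)\lesssim[v]_{G_p}^{p'}\lesssim[v]_{A_p}^{p'},
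\end{equation}
with implicit constants depending only on $n$, $p$ and $\gamma$. For each
$\gamma\in[-1,0)$, the power $p'$ of $[v]_{G_p}$ cannot be lowered.
\end{theorem}

\begin{remark}\label{remA}
\begin{enumerate}
\item[(i)] For $\gamma=0$, \eqref{main} fails for every weight
\cite[Lemma~3.7]{gyyz}. So Theorem \ref{A} decides \eqref{main} for all
$\gamma$ and $v$ when $p>1$.
\item[(ii)] The lower bound in \cite[Theorem~1.1]{gyyz} comes from a pointwise
limit and Fatou's lemma, and it needs no hypothesis on $v$. Hence, for
$v\in G_p$, the left-hand side of \eqref{main} is comparable to $E(f)$.
\item[(iii)] If $f=0$ on $A$ and $f=1$ on $B$, then
\begin{equation}\label{minosc}
\min\{v(A\cap Q),v(B\cap Q)\}\le2^p\inf_{c\in\R}\int_Q|f-c|^pv\,dx .
\end{equation}
Thus (C) holds if $v$ supports a \emph{$p$-Poincar\'e inequality}, that is,
if the last infimum is at most $C\ell(Q)^p\int_{\Lambda Q}|\nabla f|^pv\,dx$
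for some fixed $C$ and $\Lambda$, all cubes $Q$ and all $f\in\dot W^{1,p}_v$.
For such weights, \eqref{main} is equivalent to the explicit condition (W)
alone.
\end{enumerate}
\end{remark}

The linear bound in \eqref{known} also holds with a smaller constant, and here
$p=1$ is allowed. For $q\in(1,\infty)$, let $[v]_{p,q}$ be the least constant
such that, for all cubes $Q$ and all $f\in W^{1,1}_{\rm loc}$,
\[
v(Q)\inf_{c\in\R}\Big(\fint_Q|f-c|^q\,dx\Big)^{p/q}
\le[v]_{p,q}\,\ell(Q)^p\int_Q|\nabla f|^pv\,dx .
\]
The Sobolev--Poincar\'e and H\"older inequalities give
$[v]_{p,q}\lesssim[v]_{A_p}$ whenever $q(n-1)\le n$.

\begin{proposition}\label{B}
Let $p\in[1,\infty)$, $q\in(1,\infty)$ and $\gamma\in\R\setminus[-1,0]$. Then
$\N_{p,\gamma}(v)\lesssim[v]_{p,q}$ for every weight $v$, with an implicit
constant depending only on $n$, $p$, $q$ and $\gamma$.
\end{proposition}

Theorem \ref{A} and Proposition \ref{B} together contain \eqref{known}. The
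next result shows that they go strictly beyond it for every $p$ when $n\ge2$.

\begin{proposition}\label{C}
Let $n\ge2$.
\begin{enumerate}
\item[\rm(i)] If $p>1$ and $a>-n$, then $|x|^a\in G_p$ if and only if
$a<(n+1)p-n$.
\item[\rm(ii)] If $p>1$ and $p-1<a<2p-1$, then
$\dist(x,[-1,1]^{n-1}\times\{0\})^a$ belongs to $G_p$ and supports no
$p$-Poincar\'e inequality.
\item[\rm(iii)] If $0<a<1$ and $\gamma\in\R\setminus[-1,0]$, then
$\N_{1,\gamma}(|x|^a)<\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}
\begin{enumerate}
\item[(i)] For comparison, when $p>1$, $|x|^a\in A_p$ if and only if
$-n<a<np-n$. Proposition \ref{C}(ii) shows that (C) cannot be replaced by a
Poincar\'e inequality on cubes.
\item[(ii)] The weights in Proposition \ref{C}(iii) are not in $A_1$. So the
necessity of $A_1$ for \eqref{main} with $p=1$, asserted in
\cite[Theorem~5.1]{gyyz}, fails when $n\ge2$. We do not use that assertion.
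\item[(iii)] Two questions are not settled here. For $p=1$ we have only a
sufficient condition. For $\gamma\notin[-1,0]$ we do not determine the best
power of $[v]_{G_p}$ in \eqref{quant}.
\end{enumerate}
\end{remark}

The first bound in \eqref{known} is proved by dominating $\Ms_1(f)$ by the
Hardy--Littlewood maximal function of $|\nabla f|$ and applying Buckley's
theorem \cite{buckley}. That route is closed outside $A_p$. Indeed, for
$v\in G_p$, the oscillation of $f$ on a cube need not be controlled by the
energy of $f$ on any fixed dilate of the cube. We argue instead by induction
on the number $N$ of dyadic values of $t$. Since $\gamma\ne0$, distant scales
$t$ correspond to distant levels $\lambda t^\gamma$. This lets us replace $f$
by several functions, one for each shorter block of scales, whose energies add
up to barely more than $E(f)$. Each of them is an average of $k$ truncations,
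and the relative error is $(N[v]_{G_p})^{1/p}/k$. It is small for some
$k\ll N$ exactly when $N\gg[v]_{G_p}^{p'-1}$, which produces the power $p'$.

The gain from averaging Lipschitz truncations over many levels is an idea of
Keith and Zhong \cite{kz}; see also \cite{klvz} and, for two measures,
\cite{kklv}. Those works start from a Poincar\'e inequality on balls. Sums
like the one in (W) come from the dyadic Wolff potential and its use in trace
inequalities \cite{cov,hw}. The passage from capacities to functions by
truncation is due to Maz'ya \cite{mazya}. Proposition \ref{B} is obtained by
running the argument of \cite[Lemma~3.2]{gyyz} under a weaker hypothesis.

Section \ref{s2} contains the discretization and the facts about (W). In
Section \ref{s3} we prove \eqref{quant} and Proposition \ref{B}. Section
\ref{s4} completes the equivalences in Theorem \ref{A}, and Section \ref{s5}
treats sharpness and the examples.

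We fix some notation. Cubes have edges parallel to the axes and are half-open
unless stated otherwise. We write $\ell(Q)$ for the edge length, $\Lambda Q$
for the concentric dilate, and $\D_j$ for the standard dyadic cubes of edge
length $2^j$. The letter $v$ also denotes the measure $v\,dx$. The notation
$X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.
In Sections \ref{s2} and \ref{s3}, the constants $C$ and $c$ depend only on
$n$, $p$, $q$ and $\gamma$. In Sections \ref{s4} and \ref{s5} they may also
depend on $v$.

\section{Preliminaries}\label{s2}

In this section $p\in(1,\infty)$. For a cube $Q$ and $j\in\Z$, put
\[
\omega(f,Q):=\frac1{\ell(Q)^{n+1}}\inf_{c\in\R}\int_Q|f-c|\,dx,\quad
\Omega_jf:=\sum_{Q\in\D_j}\omega(f,3Q)\one_Q,\quad
D_jf:=\sum_{i\le j}2^{i-j}\Omega_if .
\]
The quantity $\omega(f,Q)$ is a seminorm in $f$, and it does not increase when
$f$ is composed with a $1$-Lipschitz function. If $Q\subset R$, then
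$\omega(f,Q)\le[\ell(R)/\ell(Q)]^{n+1}\omega(f,R)$. Comparing balls with
cubes gives
\begin{align}
\Ms_1(f)(x,t)&\lesssim\Omega_jf(x)&&\text{if }2^{j-3}<t\le2^{j-2},\label{up}\\
\omega(f,R)&\lesssim\Ms_1(f)(x,t)&&\text{if }x\in R\text{ and }
\sqrt n\,\ell(R)\le t\le2\sqrt n\,\ell(R).\label{down}
\end{align}
Telescoping along the dyadic cubes that contain a Lebesgue point gives
\begin{equation}\label{tele}
\fint_{3Q}|f(x)-f(y)|\,dy\lesssim2^jD_jf(x)
\quad\text{for }Q\in\D_j\text{ and a.e.\ }x\in Q .
\end{equation}

\begin{lemma}\label{basic}
Let $R$ be a cube, $j\in\Z$, $\gamma\neq0$ and $f\in\dot W^{1,p}_v$.
\begin{enumerate}
\item[\rm(i)] $v(R)\omega(f,R)^p+\|\Omega_jf\|_{L^{p,\infty}_v}^p
\lesssim\N_{p,\gamma}(v)E(f)$.
\item[\rm(ii)] $v(R)\omega(f,R)^p+\|\Omega_jf\|_{L^p_v}^p+\|D_jf\|_{L^p_v}^p
\lesssim[v]_{G_p}E(f)$.
\item[\rm(iii)] $1\lesssim[v]_{G_p}\lesssim[v]_{A_p}$.
\end{enumerate}
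\end{lemma}

\begin{proof}
For (i), take either $X:=R$, $s:=\omega(f,R)$ and $r:=\sqrt n\,\ell(R)$, or
$X:=\{\Omega_jf>s\}$ with $s>0$ and $r:=3\sqrt n\,2^j$. By \eqref{down},
$\Ms_1(f)\gtrsim s$ on $X\times[r,2r]$. Now apply \eqref{main} with
$\lambda:=csr^{-\gamma}$. Part (ii) follows from \eqref{down} and Minkowski's
inequality.

For $f\in C_c^\infty$, Taylor's formula shows that $\Ms_1(f)(x,t)$ tends to a
positive dimensional multiple of $|\nabla f(x)|$ as $t\to0$. Fatou's lemma
then gives the lower bound in (iii). For $Q\in\D_j$, the Poincar\'e and
H\"older inequalities give
$v(Q)\omega(f,3Q)^p\lesssim[v]_{A_p}\int_{3Q}|\nabla f|^pv\,dx$. Summing over
$Q$ and using \eqref{up} gives the upper bound.
\end{proof}

\begin{lemma}\label{wolff}
Suppose that $v(R)\omega(f,R)^p\le K_1E(f)$ for all cubes $R$ and all
compactly supported Lipschitz functions $f$. Then, for every cube $Q$,
\[
\sum_{P\in\D(Q)}W(P)\lesssim K_1^{p'-1}W(3Q)\lesssim K_1^{p'-1}W(Q).
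\]
\end{lemma}

\begin{proof}
Put $t_P:=\ell(P)^{n+1}/v(P)$, so that
$W(P)=t_P^{p'-1}\ell(P)^{n+1}=t_P^{p'}v(P)$. Fix a finite nonempty family
$\mathcal F\subset\D(Q)$. Let $\mathcal F_i$ consist of the maximal cubes among
those $P\in\mathcal F$ with $2^i<t_P\le2^{i+1}$. Since
$\sum_{P'\in\D(P)}\ell(P')^{n+1}=2\ell(P)^{n+1}$, we have
\[
\sum_{P\in\mathcal F}W(P)\lesssim
T:=\sum_i2^{i(p'-1)}\sum_{P\in\mathcal F_i}\ell(P)^{n+1}.
\]
Let $f:=\sum_i2^{i(p'-1)}\sum_{P\in\mathcal F_i}\dist(\cdot,\R^n\setminus P)$.
Each $\mathcal F_i$ is a disjoint family, so at every point $|\nabla f|$ is
bounded by part of a geometric series. Hence
$E(f)\lesssim\sum_i2^{ip'}\sum_{P\in\mathcal F_i}v(P)\sim T$. Since $f\ge0$
vanishes outside $Q$, we also have $\omega(f,3Q)\sim\ell(Q)^{-n-1}T$. The
hypothesis with $R:=3Q$ gives $v(3Q)\ell(Q)^{-(n+1)p}T^p\lesssim K_1T$, that
is, $T\lesssim K_1^{p'-1}W(3Q)$. Finally, $v(3Q)\ge v(Q)$ gives
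$W(3Q)\lesssim W(Q)$.
\end{proof}

\begin{lemma}\label{decay}
Suppose that $v$ satisfies {\rm(W)} with constant $C_W$. Then $v$ is doubling,
$v(\R^n)=\infty$, and, for every cube $Q$ and every integer $m\ge0$,
\[
\sum_{P\in\D(Q),\ \ell(P)\le2^{-m}\ell(Q)}W(P)
\le e^{-m/C_W}\sum_{P\in\D(Q)}W(P).
\]
\end{lemma}

\begin{proof}
By (W), the measure of any cube is at most a fixed multiple of the measure of
each of its children. For any cube $P$, the cube $3P$ is covered by the $2^n$
cubes that have $P$ as a child. So $v$ is doubling, and a doubling measure on
$\R^n$ has infinite mass. Call the left-hand side $T_m$. Applying (W) to each
cube of generation $m$ gives $T_m\le C_W(T_m-T_{m+1})$, and hence
$T_{m+1}\le e^{-1/C_W}T_m$.
\end{proof}

\section{Upper Estimates}\label{s3}

In Subsections \ref{s31} and \ref{s32}, let $p\in(1,\infty)$ and $v\in G_p$,
and put
\[
K:=\max\{1,[v]_{G_p}\},\qquad N_0:=K^{p'-1}.
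\]
Thus $K=N_0^{p-1}$ and $N_0K=K^{p'}$. Let $Q\in\D_j$. Each of the $3^n$ cubes
$R\in\D_j$ in $3Q$ satisfies $W(3R)\lesssim W(Q)$. Hence Lemmas
\ref{basic}(ii), \ref{wolff} and \ref{decay} give, for $m\ge0$,
\begin{equation}\label{tail}
\sum_{i\ge m}\ \sum_{P\in\D_{j-i},\,P\subset3Q}W(P)
\lesssim N_0e^{-cm/N_0}W(Q).
\end{equation}
Keeping a single term, we see that, for $P\in\D_{j-i}$ with $i\ge0$ and
$P\subset3Q$,
\begin{equation}\label{doub}
v(Q)\lesssim K2^{i(n+1)p}v(P).
\end{equation}

\subsection{Fine Scales and Truncations}\label{s31}

For $Q\in\D_j$ and an integer $m\ge0$, define
\[
e_m(f,Q):=2^{-m(n+1)}\sum_{P\in\D_{j-m},\,P\subset3Q}\omega(f,3P).
\]
This measures the part of the oscillation of $f$ on $3Q$ that occurs at scales
below $2^{j-m}$.

\begin{lemma}\label{fine}
If $m\ge N_0$, $j\in\Z$ and $f\in\dot W^{1,p}_v$, then
$\sum_{Q\in\D_j}v(Q)e_m(f,Q)^p\lesssim e^{-cm/N_0}KE(f)$.
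\end{lemma}

\begin{proof}
Let $0\le i\le m$ and $P'\in\D_{j-i}$. The cubes $3P$, with $P\in\D_{j-m}$ and
$P\subset P'$, lie in $3P'$ and have overlap at most $3^n$. Hence
$e_m(f,Q)\le3^ne_i(f,Q)$. We average this over the integers $i\in[m/2,m]$ and
apply H\"older's inequality. Since $\ell(P)^{n+1}=v(P)^{1/p}W(P)^{1/p'}$, this
gives
\[
v(Q)e_m(f,Q)^p\lesssim m^{-p}
\Big[\sum_Pv(P)\omega(f,3P)^p\Big]\Big[\sum_P\frac{W(P)}{W(Q)}\Big]^{p-1},
\]
where $P\subset3Q$ runs over $\D_{j-i}$ with $i\in[m/2,m]$. By \eqref{tail},
the last factor is $\lesssim N_0^{p-1}e^{-cm/N_0}$. By Lemma \ref{basic}(ii),
the sum over $Q$ of the first bracket is $\lesssim mKE(f)$. It remains to note
that $m^{1-p}N_0^{p-1}\le1$.
\end{proof}

The next lemma is a Lipschitz truncation that ignores all scales below a given
one. Put $C_1:=3^{n+1}$.

\begin{lemma}\label{trunc}
Let $u\in\dot W^{1,p}_v$, $j_0\in\Z$, and
\[
F(x):=\sup\{\omega(u,R):\ R\text{ is an open cube},\ x\in R,\
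\ell(R)\ge2^{j_0}\}.
\]
Let $t>0$ be such that $\{F\le t\}\ne\emptyset$, and put
$d_t:=\dist(\cdot,\{F\le t\})$. Then there are $u_t\in W^{1,1}_{\rm loc}$ and
a function $\chi_t$ with $\one_{\{F\le t\}}\le\chi_t\le\one_{\{F\le C_1t\}}$
such that the following hold.
\begin{enumerate}
\item[\rm(i)] $|\nabla u_t-\chi_t\nabla u|\lesssim
t\one_{\{F>t\}}+(D_{j_0}u)\one_{\{t<F\le C_1t\}}$ almost everywhere.
\item[\rm(ii)] $\omega(u_t,3Q)\lesssim t$ for $Q\in\D_j$ with $j\ge j_0$.
\item[\rm(iii)] If $Q\in\D_j$, $0\le m\le j-j_0$, and $d_t\le2^{j-m}$ on $3Q$,
then $\omega(u-u_t,3Q)\lesssim e_m(u,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r:=2^{j_0}$. The set $\{F\le t\}$ is closed. Tripling cubes shows that
$F(x)\le C_1F(y)$ whenever $|x-y|\le r$. Fix a nonnegative
$\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and define
\begin{gather*}
\rho:=\max\{r,d_t/2\},\qquad
\tilde u(x):=\int u(x+\rho(x)z)\varphi(z)\,dz,\\
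\chi_t:=(1-d_t/r)_+,\qquad u_t:=\tilde u+\chi_t(u-\tilde u).
\end{gather*}
Where $\chi_t>0$, we have $\rho=r$ and $F\le C_1t$.

The derivatives of the kernel $y\mapsto\rho^{-n}\varphi((y-x)/\rho)$ with
respect to $x$ and $\rho$ have integral zero, are supported in $B(x,\rho)$,
and are $O(\rho^{-n-1})$. Since $\rho(\cdot)$ is $\frac12$-Lipschitz, it
follows that $\tilde u$ is locally Lipschitz and
$|\nabla\tilde u(x)|\lesssim\omega(u,R)$, where $R$ is the open cube with
center $x$ and edge length $6\rho(x)$. This cube meets $\{F\le t\}$, so
$|\nabla\tilde u|\lesssim t$ almost everywhere. We have
\[
\nabla u_t=\chi_t\nabla u+(1-\chi_t)\nabla\tilde u+(u-\tilde u)\nabla\chi_t .
\]
The last term vanishes almost everywhere outside $\{0<\chi_t<1\}$. On that set
it is $\lesssim D_{j_0}u$ by \eqref{tele}. This proves (i).

For $|z|<1$, the map $x\mapsto x+\rho(x)z$ is bi-Lipschitz with Jacobian at
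least $\frac12$. It sends each point $x$ of a cube $P$ with
$\rho(x)\le\ell(P)$ into $3P$. Therefore
\begin{equation}\label{loc}
\int_{P\cap\{\rho\le\ell(P)\}}|u-\tilde u|\,dx
\le3\inf_{c\in\R}\int_{3P}|u-c|\,dx .
\end{equation}
If $P\in\D_{j_0}$ meets $\{\chi_t>0\}$, then $\omega(u,3P)\le C_1t$, and
\eqref{loc} gives $\int_P\chi_t|u-\tilde u|\lesssim tr|P|$. Together with
$|\nabla\tilde u|\lesssim t$, this proves (ii). In (iii) we have
$\rho\le2^{j-m}$ on $3Q$ and $|u-u_t|\le|u-\tilde u|$. So it suffices to sum
\eqref{loc} over the cubes $P\in\D_{j-m}$ in $3Q$.
\end{proof}

\subsection{Induction on the Number of Scales}\label{s32}

Fix $\gamma\ne0$, and write $\lambda_j:=\lambda2^{j\gamma}$ for $\lambda>0$.
For real $N\ge1$, let $Y(N)$ be the least constant such that
\[
\sum_{j\in J}\lambda_j^p\,v(\{\Omega_jf>\lambda_j\})\le Y(N)E(f)
\]
for all $\lambda>0$, all $f\in\dot W^{1,p}_v$, and all intervals $J\subset\Z$
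with at most $N$ elements. Then $Y$ is nondecreasing, and
$Y(N)\lesssim NK$ by Lemma \ref{basic}(ii). Fix $\alpha$ and $\beta$,
depending only on $p$, with $\frac1p<\alpha<\beta<1$, and put
$\varepsilon:=\min\{\alpha-\frac1p,\beta-\alpha\}$.

\begin{proposition}\label{induct}
There are $M_0\ge2$ and $C$, depending only on $n$, $p$ and $\gamma$, such
that, for all $M\ge M_0$,
\[
Y(MN_0)\le(1+CM^{-\varepsilon})\,Y(M^\beta N_0)+CM^{-\varepsilon}N_0K .
\]
\end{proposition}

\begin{proof}
Let $M$ be large, and put
\[
N:=MN_0,\qquad k:=\lceil M^\alpha N_0\rceil,\qquad
L:=\lfloor M^\beta N_0\rfloor .
\]
Since $k\ge\frac12(M^\alpha+N_0)$ and $K=N_0^{p-1}$, we have
\begin{equation}\label{small}
2^{-k}\lesssim M^{-1},\qquad N^2K^22^{-kp}\lesssim M^{-1}N_0K .
\end{equation}
Fix $f$, $\lambda$, and an interval $J$ with at most $N$ elements. For a
family $\E$ of dyadic cubes, write
\[
\nu(\E):=\sum_{j\in J}\ \sum_{Q\in\E\cap\D_j}\lambda_j^pv(Q),
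\]
and call $\E$ \emph{negligible} if $\nu(\E)\lesssim M^{-1}N_0KE(f)$. Below,
$j$ always denotes the generation of the cube $Q$. We have to bound the finite
quantity $\nu(\E_0)$, where $\E_0$ consists of the $Q$ with $j\in J$ and
$\omega(f,3Q)>\lambda_j$.

\emph{Step 1: removal of irregular cubes.} Let $\E_1$ consist of the
$Q\in\E_0$ with
\[
\omega(f,3Q)\le2^k\lambda_j\quad\text{and}\quad e_k(f,Q)\le\lambda_j/M .
\]
By Chebyshev's inequality and Lemmas \ref{basic}(ii) and \ref{fine},
\[
\nu(\E_0\setminus\E_1)\lesssim N\big(2^{-kp}+M^pe^{-cM^\alpha}\big)KE(f).
\]
So $\E_0\setminus\E_1$ is negligible.

\emph{Step 2: passage to a bounded function.} Put
$H:=2^{(n+2)k}\max_{j\in J}2^j\lambda_j$ and
$\psi_a(s):=\dist(s-a,2H\Z)$ for $a\in[0,H]$. Let $Q\in\E_1$, and let $h$
equal $f_P$ on each $P\in\D_{j-k}$. Then
\[
\ell(Q)^{-n-1}\int_{3Q}|f-h|\,dx\lesssim e_k(f,Q)\le\lambda_j/M .
\]
The values of $h$ on $3Q$ lie in an interval of length
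$\lesssim2^{kn}2^j\omega(f,3Q)\le2^{-k}H$. For all $a$ outside a set of
measure $\lesssim2^{-k}H$, the function $\psi_a$ is affine with slope $\pm1$
on this interval. For such $a$ we have
$\omega(\psi_a\circ h,3Q)=\omega(h,3Q)$, and hence
$\omega(\psi_a\circ f,3Q)>(1-C/M)\lambda_j$.

Averaging over $a$, we find a function $u:=\psi_a\circ f$ and a family
$\E_2\subset\E_1$ with $\nu(\E_2)\ge(1-C/M)\nu(\E_1)$ such that, for
$Q\in\E_2$,
\begin{equation}\label{fold}
\omega(u,3Q)>(1-C/M)\lambda_j,\qquad e_k(u,Q)\le\lambda_j/M .
\end{equation}
Also $0\le u\le H$ and $E(u)\le E(f)$.

Let $F$ be the function of Lemma \ref{trunc} for this $u$ and
$j_0:=\min J-k$. Put $\tau:=2^{-2k}\min_{j\in J}\lambda_j$. Since
$\omega(u,R)\le H/\ell(R)$, only cubes with $2^{j_0}\le\ell(R)\le H/\tau$
matter on $\{F>\tau\}$. These cubes span $O(N)$ dyadic scales, so on that set
$F$ is dominated by the maximum of $O(N)$ of the functions $\Omega_iu$. By
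Lemma \ref{basic}(ii),
\begin{equation}\label{Fbound}
\int_{\{F>\tau\}}F^pv\,dx+\|D_{j_0}u\|_{L^p_v}^p\lesssim NKE(f).
\end{equation}
As $v(\R^n)=\infty$, the set $\{F\le\tau\}$ is nonempty. So the truncations
$u_t$ are defined for all $t\ge\tau$.

\emph{Step 3: splitting of the energy.} Let
$L':=\lceil(n+6)k/|\gamma|\rceil$. Divide $\Z$ periodically into blocks of $L$
consecutive integers separated by gaps of $L'$ integers. Let $\E_3$ consist of
the $Q\in\E_2$ whose generation lies in a block. By averaging over the $L+L'$
translates of this pattern, we may assume that
\[
\nu(\E_3)\ge\frac L{L+L'}\,\nu(\E_2)\ge(1-CM^{\alpha-\beta})\nu(\E_2).
\]
Let $I$ run over the nonempty intersections of the blocks with $J$. Define
\begin{gather*}
s_I:=2^{-k}\min_{j\in I}\lambda_j,\qquad
t_I:=2^{(n+2)k}\max_{j\in I}\lambda_j,\\
g_I:=\frac1k\sum_{i=1}^k\big(u_{2^it_I}-u_{2^{-i}s_I}\big),\qquad
c_I:=\frac1k\sum_{i=1}^k\big(\chi_{2^it_I}-\chi_{2^{-i}s_I}\big).
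\end{gather*}
We have $|c_I|\le1$, and $c_I=0$ unless $F\in(2^{-k}s_I,C_12^kt_I]$. By the
choice of $L'$, these intervals are pairwise disjoint once $2^k\ge C_1$. Hence
$\sum_I|c_I|^p\le1$. Moreover, the levels $2^it_I$ and $2^{-i}s_I$, over all
$i$ and $I$, are at least $\tau$, and any two of them differ by a factor of at
least $2$. Summing Lemma \ref{trunc}(i) over these levels gives
\[
\sum_I|\nabla g_I-c_I\nabla u|\lesssim
\frac1k\big(F\one_{\{F>\tau\}}+D_{j_0}u\big).
\]
We now use Minkowski's inequality in $L^p_v(\ell^p)$, the bound
\eqref{Fbound}, and the identity $NK=MN_0^p$. They give
$g_I\in\dot W^{1,p}_v$ and
\begin{equation}\label{energy}
\Big[\sum_IE(g_I)\Big]^{1/p}\le\Big[1+\frac{C(NK)^{1/p}}k\Big]E(f)^{1/p}
\le\big(1+CM^{\frac1p-\alpha}\big)E(f)^{1/p}.
\end{equation}

\emph{Step 4: the pieces keep the oscillation.} Let $\E_4$ consist of the
$Q\in\E_3$ such that $d_{t_I}\le2^{j-k}$ on $3Q$, where $j\in I$. If
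$Q\in\E_3\setminus\E_4$, then some cube $P\in\D_{j-k-n}$ lies in
$3Q\cap\{F>t_I\}$. By \eqref{doub} and \eqref{Fbound},
\[
\nu(\E_3\setminus\E_4)\lesssim
\sum_I\sum_{j\in I}\lambda_j^pK2^{(n+1)kp}v(\{F>t_I\})
\lesssim N^2K^22^{-kp}E(f).
\]
By \eqref{small}, this family is negligible.

Let $Q\in\E_4$ with $j\in I$. Since $d_t$ decreases in $t$, Lemma
\ref{trunc}(iii) with $m:=k$ applies to every $u_{2^it_I}$. Lemma
\ref{trunc}(ii) applies to every $u_{2^{-i}s_I}$. Therefore
\[
\omega(g_I-u,3Q)\lesssim e_k(u,Q)+s_I\lesssim\lambda_j/M ,
\]
and \eqref{fold} gives $\omega(g_I,3Q)>(1-C/M)\lambda_j$. We apply the
definition of $Y(L)$ to each $g_I$, with $(1-C/M)\lambda$ in place of
$\lambda$. By \eqref{energy},
\[
\nu(\E_4)\le(1-C/M)^{-p}\,Y(L)\sum_IE(g_I)
\le(1+CM^{-\varepsilon})\,Y(M^\beta N_0)E(f).
\]
The four steps also show that
$\nu(\E_0)\le(1+CM^{-\varepsilon})\nu(\E_4)+CM^{-1}N_0KE(f)$. The proposition
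follows.
\end{proof}

\begin{proof}[Proof of \eqref{quant} and of {\rm(iii)}$\Rightarrow${\rm(ii)}
in Theorem \ref{A}]
Put $M_i:=M_0^{\beta^{-i}}$, so that $M_{i+1}^\beta=M_i$ and
$\sum_iM_i^{-\varepsilon}\lesssim1$. Iterating Proposition \ref{induct} gives
\[
\sup_{N\ge1}Y(N)\lesssim Y(M_0N_0)+N_0K\lesssim N_0K=K^{p'}.
\]
By \eqref{up}, if $2^{j-3}<t\le2^{j-2}$ and $\Ms_1(f)(x,t)>\lambda t^\gamma$,
then $\Omega_jf(x)>c\lambda_j$. Hence
$\N_{p,\gamma}(v)\lesssim\sup_NY(N)\lesssim K^{p'}$. Lemma \ref{basic}(iii)
now gives \eqref{quant}.
\end{proof}

\subsection{The Linear Bound}

\begin{proof}[Proof of Proposition \ref{B}]
Every ball lies in a cube of comparable size from one of $3^n$ fixed dyadic
grids \cite[Lemma~2.7]{gyyz}. So it suffices to prove
\[
\sum_{Q\in\E}\lambda^p\ell(Q)^{\gamma p}v(Q)\lesssim[v]_{p,q}E(f)
\]
for each finite family $\E$, taken from one grid, of cubes with
$\omega(f,Q)>\lambda\ell(Q)^\gamma$.

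Let $\gamma>0$. The cubes inside a maximal $R\in\E$ contribute at most a
multiple of
\[
\lambda^p\ell(R)^{\gamma p}v(R)\le v(R)\omega(f,R)^p
\le[v]_{p,q}\int_R|\nabla f|^pv\,dx ,
\]
and the maximal cubes are disjoint.

Let $\gamma<-1$. We follow \cite[proof of Lemma~3.2]{gyyz}. Put
$h_Q:=\lambda\ell(Q)^{1+\gamma}$ and
\[
\phi_Q(s):=|Q|^{-1}\min\{|Q\cap\{f>s\}|,\ |Q\cap\{f\le s\}|\}.
\]
Then $\int_\R\phi_Q\,ds=\ell(Q)\omega(f,Q)>h_Q$. So there is an integer
$m=m(Q)\ge1$ such that the interval $I_Q:=\{\phi_Q\ge2^{-m}\}$ has length at
least $2^mh_Q/(4m^2)$. Split $\E$ into classes according to $m$ and to the
residue of $\log_2\ell(Q)$ modulo $\lceil1/|1+\gamma|\rceil$. Within one
class, $\sum_{P\supsetneq Q}h_P\le h_Q$. Going from large cubes to small ones,
we can therefore choose Borel sets $V_Q\subset I_Q$ with
$|V_Q|=2^mh_Q/(8m^2)$ such that $V_Q\cap V_P=\emptyset$ whenever
$P\supsetneq Q$ is in the same class.

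Define $g_Q(x):=|V_Q\cap(-\infty,f(x))|$. Then
$\nabla g_Q=\one_{V_Q}(f)\nabla f$. The function $g_Q$ takes each of the
values $0$ and $|V_Q|$ on a subset of $Q$ of measure at least $2^{-m}|Q|$.
Applying the definition of $[v]_{p,q}$ to $g_Q$ gives
\[
\lambda^p\ell(Q)^{\gamma p}v(Q)\lesssim m^{2p}2^{-mp(1-1/q)}[v]_{p,q}
\int_{Q\cap\{f\in V_Q\}}|\nabla f|^pv\,dx .
\]
The sets $Q\cap\{f\in V_Q\}$ are disjoint within each class. Since $q>1$, the
sum over all classes converges.
\end{proof}

\section{Characterization of the Weights}\label{s4}

In this section $p\in(1,\infty)$. The implication (ii)$\Rightarrow$(i) of
Theorem \ref{A} is trivial, so it remains to prove (i)$\Rightarrow$(iv) and
(iv)$\Rightarrow$(iii).

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iv)}]
Condition (W) follows from Lemmas \ref{basic}(i) and \ref{wolff}. For (C), let
$f$ be admissible for $\capa(A,B)$ and let $2^{j-1}<t\le2^j$. Since
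$L^{p,\infty}_v$ is normable, Lemma \ref{basic}(i) gives
$\|D_jf\|_{L^{p,\infty}_v}^p\lesssim E(f)$. If $\ell(Q)=t$, then \eqref{tele}
gives $|f-f_Q|\lesssim tD_jf$ almost everywhere on $Q$. Up to a null set, one
of $A\cap Q$ and $B\cap Q$ lies in $\{|f-f_Q|\ge\frac12\}$. Hence the sum in
(C) is at most $v(\{D_jf\ge c/t\})\lesssim t^pE(f)$.
\end{proof}

For the rest of the section, assume (W) and (C). By Lemma \ref{decay}, $v$ is
doubling. A \emph{$v$-median} of $g$ on a cube $R$ is a number $m$ such that
$R\cap\{g>m\}$ and $R\cap\{g<m\}$ both have $v$-measure at most $v(R)/2$. For
a dyadic cube $Q$ and $s>0$, put
\[
\pi(g,Q,s):=\frac1{v(Q)}\,(v\times v)
\big(\{(x,y)\in3Q\times3Q:\ |g(x)-g(y)|>s\}\big).
\]

\begin{lemma}\label{pairs}
For all $g\in\dot W^{1,p}_v$, $j\in\Z$ and $s>0$, we have
$\sum_{Q\in\D_j}\pi(g,Q,s)\lesssim(2^j/s)^pE(g)$.
\end{lemma}

\begin{proof}
For $i\in\Z$, let $A_i:=\{g\le is/4\}$ and $B_i:=\{g\ge(i+1)s/4\}$. Truncating
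$g$ between consecutive levels gives $\sum_i\capa(A_i,B_i)\le(4/s)^pE(g)$. Let
$m$ be a $v$-median of $g$ on $3Q$, and choose $i$ with $m\le is/4<m+s/4$.
Then
\[
v(3Q\cap\{g>m+s/2\})\le\min\{v(A_i\cap3Q),v(B_i\cap3Q)\}.
\]
The cubes $3Q$ form $3^n$ disjoint families. By (C), the sum over $Q$ of the
left-hand side is therefore $\lesssim(2^j/s)^pE(g)$. The same holds for the
sets $3Q\cap\{g<m-s/2\}$. Finally, by doubling,
$\pi(g,Q,s)\lesssim v(3Q\cap\{|g-m|>s/2\})$.
\end{proof}

Fix $f\in\dot W^{1,p}_v$ and a $v$-median $m_P$ of $f$ on each dyadic cube
$P$. For $Q\in\D_j$, define
\[
\delta(Q):=2^{-j}\max\{|m_P-m_{P'}|:\ P,P'\in\D_j\cup\D_{j-1},\
P,P'\subset3Q\},
\]
and put $h_j:=\sum_{Q\in\D_j}\delta(Q)\one_Q$. By doubling and the definition
of a median,
\begin{equation}\label{dpi}
\delta(Q)>\lambda\quad\Longrightarrow\quad\pi(f,Q,\lambda2^j)\gtrsim v(Q).
\end{equation}
For almost every $x$, the medians on the dyadic cubes shrinking to $x$
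converge to $f(x)$. This follows from the dyadic differentiation theorem for
$v$, applied to the sets $\{f>c\}$ with $c$ rational. By telescoping,
\begin{equation}\label{medtele}
|f(x)-m_R|\le2\sum_{m\ge0}2^{i-m}h_{i-m}(x)
\quad\text{for }R\in\D_i\text{ and a.e.\ }x\in3R .
\end{equation}
Lemma \ref{pairs} and \eqref{dpi} bound $h_j$ in $L^{p,\infty}_v$. The next
proposition improves this to $L^p_v$.

\begin{proposition}\label{strong}
We have $\sup_{j\in\Z}\|h_j\|_{L^p_v}^p\lesssim E(f)$.
\end{proposition}

\begin{proof}
Put $a(j,l):=2^{lp}v(\{h_j>2^l\})$, so that $a(j,l)\lesssim E(f)$. Fix an
integer $\Lambda\ge1$, and let
\[
S:=\sup_{j,l_0\in\Z}\ \sum_{l=l_0}^{l_0+\Lambda}a(j,l)<\infty .
\]
It suffices to prove $S\lesssim E(f)$ uniformly in $\Lambda$. Fix $j$ and
$l_0$, and let $l$ and $l'$ range over the integers in $[l_0,l_0+\Lambda]$.
Put $\E_l:=\{Q\in\D_j:2^l<\delta(Q)\le2^{l+1}\}$, and write $v(\E)$ for the
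total measure of a family $\E\subset\D_j$. Then
\begin{equation}\label{levels}
\sum_la(j,l)\lesssim a(j,l_0+\Lambda+1)+\sum_l2^{lp}v(\E_l)
\lesssim E(f)+\sum_l2^{lp}v(\E_l).
\end{equation}
Let $k$ be a large integer, to be fixed at the end. No implicit constant below
depends on $k$ or $\Lambda$.

\emph{Step 1: separation of the levels.} Let $L$ be a positive integer. Remove
from $\E_l$ every cube within distance $2^{j+3k}$ of a cube of some $\E_{l'}$
with $l'>l+L$, and call the remaining family $\E_l'$. By doubling, the removed
cubes contribute at most $C_k2^{-Lp}\sum_{l'}2^{l'p}v(\E_{l'})$ to the last
sum in \eqref{levels}. We choose $L$, depending on $k$ but not on $\Lambda$,
so that $C_k2^{-Lp}\le\frac12$. Then
\begin{equation}\label{half}
\sum_l2^{lp}v(\E_l)\le2\sum_l2^{lp}v(\E_l').
\end{equation}
Define
\[
\chi_l:=\Big[1-2^{-j-2k}\dist\Big(\cdot,\bigcup_{Q\in\E_l'}3Q\Big)\Big]_+,
\]
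with $\chi_l:=0$ if $\E_l'$ is empty. For large $k$, the functions $\chi_l$
and $\chi_{l'}$ have disjoint supports when $|l-l'|>L$. Hence
$\sum_l\chi_l^p\le L+1$.

\emph{Step 2: a test function for each level.} Fix $l$ and put $s:=2^{l+j}$.
Consider $\psi(y):=s\sin(\xi y/s+\zeta)$, with $(\xi,\zeta)$ uniformly
distributed in $[0,1]\times[0,2\pi]$. We have
\[
|\psi(y)-\psi(y')|=2s\Big|\sin\frac{\xi(y-y')}{2s}\Big|\,
\Big|\cos\Big(\frac{\xi(y+y')}{2s}+\zeta\Big)\Big| .
\]
So there is an absolute constant $c_0>0$ such that, whenever $|y-y'|>s$, this
difference exceeds $c_0s$ with probability at least $\frac13$. By
\eqref{dpi} and Fubini's theorem, we can choose $\psi$ so that
$u:=\psi\circ f$ satisfies
\begin{equation}\label{psi}
\sum_{Q\in\E_l'}\pi(u,Q,c_0s)\gtrsim v(\E_l').
\end{equation}
Note that $|\psi|\le s$ and $|\psi'|\le1$.

For $k<i\le2k$, take a nonnegative partition of unity
$\{\phi_R\}_{R\in\D_{j+i}}$ with $\phi_R$ supported in $3R$ and
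$|\nabla\phi_R|\lesssim2^{-j-i}$. Put $b_i:=\sum_R\psi(m_R)\phi_R$, so that
$|b_i|\le s$ and $|\nabla b_i|\lesssim2^{l-i}$. Define
\[
T(y):=\operatorname{sgn}(y)\Big(|y|-\frac{c_0s}8\Big)_+,\qquad
g_l:=\frac{\chi_l}k\sum_{i=k+1}^{2k}T(u-b_i).
\]
If $x,y\in3Q$ with $Q\in\E_l'$, then
\[
|g_l(x)-g_l(y)|\ge|u(x)-u(y)|-\frac{c_0s}4-C2^{-k}s .
\]
For large $k$, this gives $\pi(g_l,Q,c_0s/2)\ge\pi(u,Q,c_0s)$. By \eqref{psi}
and Lemma \ref{pairs},
\begin{equation}\label{test}
2^{lp}v(\E_l')\lesssim E(g_l).
\end{equation}

\emph{Step 3: the energy of $g_l$.} Let $X_i:=\{|u-b_i|>c_0s/8\}$. The
function $T(u-b_i)$ and its gradient vanish almost everywhere outside $X_i$.
Also $s|\nabla\chi_l|\le2^{l-2k}\le2^{l-i}$. Hence
\[
|\nabla g_l|\le\chi_l|\nabla f|+\frac Ck\sum_{i=k+1}^{2k}2^{l-i}\one_{X_i}.
\]
Since the coefficients $2^{l-i}$ are geometric, it follows that
\[
E(g_l)\lesssim\int\chi_l^p|\nabla f|^pv\,dx
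+k^{-p}\sum_{i=k+1}^{2k}2^{(l-i)p}v(X_i).
\]
By \eqref{medtele}, $|u-b_i|\le2\sum_{m\ge0}2^{j+i-m}h_{j+i-m}$ almost
everywhere. So there is an absolute integer $m_0$ such that, at almost every
point of $X_i$, we have $h_{j+i-m}>2^{l-i+\lfloor m/2\rfloor-m_0}$ for some
$m\ge0$. Thus
\[
2^{(l-i)p}v(X_i)\lesssim\sum_{m\ge0}2^{-mp/2}\,
a\big(j+i-m,\ l-i+\lfloor m/2\rfloor-m_0\big).
\]
For each $i$, the sum over $l$ of the right-hand side is $\lesssim S$.
Consequently $\sum_lE(g_l)\lesssim(L+1)E(f)+k^{1-p}S$.

Combining this with \eqref{levels}, \eqref{half} and \eqref{test}, and taking
the supremum over $j$ and $l_0$, we get
\[
S\le C(L+1)E(f)+Ck^{1-p}S .
\]
Since $p>1$, we can fix $k$ so large that $Ck^{1-p}\le\frac12$. As $S$ is
finite, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(iii)}]
Let $Q\in\D_j$. Integrating \eqref{medtele} over $3Q$ with respect to Lebesgue
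measure gives
\[
\omega(f,3Q)\lesssim\sum_{m\ge0}\ \sum_{P\in\D_{j-m},\,P\subset3Q}
\frac{\ell(P)^{n+1}}{\ell(Q)^{n+1}}\,\delta(P).
\]
By (W), Lemma \ref{decay} and doubling, the sum of $W(P)$ over the cubes in
the inner sum is $\lesssim e^{-cm}W(Q)$. H\"older's inequality then gives
\[
v(Q)^{1/p}\omega(f,3Q)\lesssim\sum_{m\ge0}e^{-cm/p'}
\Big(\int_{3Q}h_{j-m}^p\,v\,dx\Big)^{1/p}.
\]
Taking $\ell^p$ norms over $Q\in\D_j$ and using Proposition \ref{strong}, we
obtain $\|\Omega_jf\|_{L^p_v}^p\lesssim E(f)$ uniformly in $j$. By \eqref{up},
$v\in G_p$.
\end{proof}

\section{Sharpness and Examples}\label{s5}

\begin{proof}[Proof of the sharpness in Theorem \ref{A}]
Let $\gamma\in[-1,0)$, and suppose that
$\N_{p,\gamma}(v)\le C[v]_{G_p}^\eta$ with $C$ independent of $v$. By Lemma
\ref{basic}(iii), we may assume $\eta\ge0$, and then
$\N_{p,\gamma}(v)\le C'[v]_{A_p}^\eta$ for all $v\in A_p$. By
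\cite[Proposition~4.4(iii) and (iv)]{gyyz}, such a bound forces $\eta\ge p'$.
\end{proof}

For the examples we use the following theorem of Chua \cite{chua}. It is
stated there for domains with the Boman chain condition, which include the
John domains.

\begin{lemma}\label{chain}
Let $1\le p\le q<\infty$, let $U$ be a bounded John domain, and let $\sigma$
be a doubling weight on $\R^n$. Suppose that $f$ and $g$ are measurable and
that $\inf_c\|f-c\|_{L^q_\sigma(P)}\le\|g\|_{L^p(2P)}$ for every cube $P$ with
$2P\subset U$. Then $\inf_c\|f-c\|_{L^q_\sigma(U)}\le C\|g\|_{L^p(U)}$, where
$C$ depends only on $n$, $p$, $q$, $\sigma$ and the John constant of $U$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{C}]
We treat (i) and (ii) together. Let $\Sigma:=\{0\}$ and $d:=0$ in (i), and let
$\Sigma:=[-1,1]^{n-1}\times\{0\}$ and $d:=n-1$ in (ii). Put
$\varrho:=\dist(\cdot,\Sigma)$ and $v:=\varrho^a$. For $b>d-n$ and every cube
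$Q$,
\[
\int_Q\varrho^b\,dx\sim|Q|\,[\ell(Q)+\dist(Q,\Sigma)]^b ,
\]
and in particular $\varrho^b$ is doubling. Call $Q$ \emph{near} if
$\dist(Q,\Sigma)<\ell(Q)$, and \emph{far} otherwise.

We first check (W). On a far cube $Q$, the weight is comparable to a constant,
so $\sum_{P\in\D(Q)}W(P)\lesssim W(Q)$. If $Q$ is near, then each maximal far
cube in $\D(Q)$ has a near parent. By doubling, it therefore suffices to sum
over near cubes. There are $O(2^{md})$ near cubes of generation $m$ in
$\D(Q)$. Each of them satisfies $W(P)\sim2^{-m\kappa}W(Q)$, where
\[
\kappa:=\frac{(n+1)p-n-a}{p-1}.
\]
Thus (W) holds if $\kappa>d$. This means $a<(n+1)p-n$ in (i) and $a<2p-1$ in
(ii). In (i), if $\kappa\le0$, the cubes that contain the origin make the sum
diverge, so $|x|^a\notin G_p$ by Theorem \ref{A}.

Next we check (C) under the assumption $a-p>d-n$. This is part of the
hypothesis in (ii). In (i), the other exponents satisfy
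$-n<a\le p-n<np-n$, and then $v\in A_p\subset G_p$. Let $\mathcal Q$ be a
disjoint family of cubes of edge length $t$. By \eqref{minosc}, it suffices to
prove
\[
\sum_{Q\in\mathcal Q}\inf_c\int_Q|f-c|^pv\,dx\lesssim t^pE(f).
\]
For the far cubes this is the classical Poincar\'e inequality. Up to a null
set, the near cubes lie in $U:=(-2-2t,2+2t)^n\setminus\Sigma$. Since $n\ge2$,
this is a John domain with a constant independent of $t$. If $2P\subset U$,
then $\varrho$ is comparable to a constant on $P$ and
$\varrho\gtrsim\ell(P)$ there. Hence
$\int_P|f-f_P|^p\varrho^{a-p}\,dx\lesssim\int_P|\nabla f|^pv\,dx$. Lemma
\ref{chain}, with $q:=p$ and $\sigma:=\varrho^{a-p}$, gives
\[
\inf_c\int_U|f-c|^p\varrho^{a-p}\,dx\lesssim E(f).
\]
On the near cubes $v\lesssim t^p\varrho^{a-p}$, and (C) follows. Theorem
\ref{A} now gives the assertions about $G_p$ in (i) and (ii).

To finish (ii), let $\Lambda\ge1$ and take a cube $Q$ centered at the origin
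with $\Lambda Q\subset(-1,1)^n$. Let $f_\epsilon$ be a compactly supported
Lipschitz function equal to $\min\{1,(x_n)_+/\epsilon\}$ on $\Lambda Q$. As
$\epsilon\to0$, we have
$\int_{\Lambda Q}|\nabla f_\epsilon|^pv\,dx\lesssim\epsilon^{a+1-p}\to0$,
while $\inf_c\int_Q|f_\epsilon-c|^pv\,dx$ stays bounded below. So no
$p$-Poincar\'e inequality holds.

For (iii), let $v:=|x|^a$ and $q:=n/(n-1+a)$, so that $1<q<n/(n-1)$. By
Proposition \ref{B}, it suffices to show that $[v]_{1,q}<\infty$. On far cubes
the required inequality is the classical Sobolev--Poincar\'e inequality. Let
$Q$ be near, and let $U$ be the interior of $Q$ with the origin removed. This
is a John domain with a dimensional constant. If $2P\subset U$, then
\[
\|f-f_P\|_{L^q(P)}\lesssim\ell(P)^a\int_P|\nabla f|\,dx
\lesssim\int_P|\nabla f|\,v\,dx .
\]
Lemma \ref{chain}, with $p:=1$ and $\sigma:=1$, gives
$\inf_c\|f-c\|_{L^q(Q)}\lesssim\int_Q|\nabla f|\,v\,dx$. Since
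$v(Q)|Q|^{-1/q}\sim\ell(Q)$, this is the required inequality on $Q$.
\end{proof}

\end{document}
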